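# Bake Schedule for Optical-Atomic Loadlocks: A Worst-Case Model Bound of 1 atm to 1×10⁻¹¹ Torr in 5h

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chip-scale devices for ultracold atoms are developed by repeated testing, and every test begins with a return from atmospheric pressure to ultra-high vacuum (UHV). The fastest non-cryogenic loadlock we know of for such devices reaches $1\times10^{-11}$ Torr in 23.5 hours. Shortening its bake is difficult to justify because the binding energies of water on a new device are unknown. Here, we derive a bound on the water pressure after a bake and a controlled cool-down. It holds for every distribution of binding energies, with readsorption, in any chamber geometry. For a specified 1000 cm² loadlock pumped at 100 L/s, with other gases below $2\times10^{-12}$ Torr, it gives $<1\times10^{-11}$ Torr in 5 hours, even from saturated surfaces and without exceeding 110 °C. We also prove that no schedule improves the exponent with which the bound falls in time. These results hold within a stated outgassing model and have not been tested experimentally.

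## I. Introduction

Integrating ultracold atoms with photonic chips could bring atomic sensors, clocks, and processors out of the laboratory. Because the atoms couple to light near the chip surface, each prototype has to enter the vacuum, and the evacuation time sets the pace of development.

Loadlocks shorten this time. Yin *et al.* exchange optical cavities in about a week at a few $10^{-10}$ Torr [1]. Kestler, Ton, and Barreiro reach $<1\times10^{-11}$ Torr in 23.5 hours using an argon glovebox, a 110 °C bake, and natural cooling, and they identify the heat retained by the steel as a limitation [2]. Other fast methods keep water off specially finished chamber walls [3] or leave the chip outside the vacuum [4]. These do not address drying an air-exposed device.

Models of water outgassing with readsorption usually assume a particular isotherm or distribution of binding energies [5–7]. Edwards removed this assumption at constant temperature by maximizing over the binding energy: a surface holding $n$ molecules per unit area releases at most $n/(et)$ per unit area and time after pumping for a time $t$ [8]. For the chamber below, that bound alone would require more than a year to certify $1\times10^{-11}$ Torr. The remaining orders of magnitude must come from cooling, during which water from strong sites can refill weak ones.

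Here, we extend Edwards's worst-case approach through the cool-down. For a bake at $T_h$ and operation at $T_c$, the best pressure that can be guaranteed in a time $t$ falls as $t^{-1-\ln(T_h/T_c)+o(1)}$. A gradual ramp attains this law, and a sudden quench cannot. To our knowledge, the cooling bound and the matching lower bound are new. They yield a 5-hour schedule, 4.7 times shorter than that of Ref. [2] at the same peak temperature. Ours is a derived figure, so the 23.5 hours of Ref. [2] stands as the measured result.

## II. Vacuum Apparatus

We keep the layout of Ref. [2]: a small loadlock connected by valves to a science chamber, a turbo-molecular pump (TMP), and a never-vented section with an ion pump and non-evaporable getters (NEGs). We specify wide pumping ports, all-metal seals, water-cooled walls, and a dock that clamps the device carrier and manipulator tip to a temperature-controlled block.

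**Table I.** Reference specification. The entries are design requirements or assumed material limits.

| Quantity | Value |
|---|---|
| Area $A$, including the device | 1000 cm² |
| Adsorption sites per area | $\le3\times10^{15}$ cm⁻² |
| Allowance $d$ for dissolved water | $5\times10^{14}$ cm⁻² |
| Total budget $n$, with $N=nA$ | $3.5\times10^{15}$ cm⁻² |
| Smallest desorption prefactor $\nu$ | $10^{13}$ s⁻¹ |
| Largest capture cross-section $\sigma$ | $10^{-15}$ cm² |
| Effective speed $S$ for water | 100 L/s |
| $T_h$, $T_c$ | 383 K, 295 K |
| Final pressure of all other gases | $\le2\times10^{-12}$ Torr |

Published data motivate the material entries. Air-exposed, vacuum-fired 316L steel releases about $5\times10^{-8}$ Pa L s⁻¹ cm⁻² of water after $10^4$ s [9]. This is $1.3\times10^{14}$ cm⁻² per $e$-fold of time, so our site density would supply it over ten decades. The same steel releases less than $1\times10^{-11}$ Pa L s⁻¹ cm⁻² of hydrogen after baking [9], which contributes less than $8\times10^{-13}$ Torr at 100 L/s. For comparison with $S$, a 63 mm aperture conducts 460 L/s of water.

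**Surfaces.** We divide the walls and device into any finite number of patches $i$ at temperatures $T_i(t)\ge T_c$. Each patch carries finitely many classes $x$ of sites, with areal densities $m_x$ satisfying $\sum_{x\in i}m_x+d\le n$. The coverages $\theta_x\in[0,1]$ follow Langmuir kinetics,

$$\dot\theta_x=\sigma_xJ_i(1-\theta_x)^{s}-k_x\theta_x^{s},\qquad k_x=\nu_xe^{-E_x/k_BT_i},\tag{1}$$

where $J_i$ is the incident flux. We take $s=1$, except in Section IV C, where any class may instead have $s=2$ to represent dissociative adsorption.

The energies $E_x\ge0$, prefactors $\nu_x\ge\nu$, and initial coverages are arbitrary. The cross-sections satisfy $0\le\sigma_x\le\sigma$ and $\sum_{x\in i}m_x\sigma_x\le1$. They are constant or increase smoothly as the temperature falls. A patch may also release a bounded flux $\phi_i(t)\ge0$ of dissolved water.

**Gas.** The flow is molecular, with diffuse re-emission at the wall temperature. We neglect the time spent in flight, about 10 ms for a one-liter chamber. The fluxes $R_i$ leaving the patches then obey

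$$J=PR,\qquad R_i=(1-\alpha_i)J_i+Q_i+\phi_i,\tag{2}$$

where $\alpha_i=\sum_{x\in i}m_x\sigma_x(1-\theta_x)^s$ is the sticking probability and $Q_i=\sum_{x\in i}m_xk_x\theta_x^s$. The nonnegative matrix $P$ contains the view factors and the losses to the pumps, so its spectral radius is below one. Opening an additional pump only lowers its entries.

The geometry enters our results through one number. Let

$$u=n(I-P)^{-1}\mathbf 1,\qquad U=\max_iu_i,\qquad S=\frac{N\bar v}{4U},\tag{3}$$

where $\bar v=589$ m/s is the mean speed of water at $T_c$. Thus $S$ is the effective pumping speed at the worst-pumped surface, for a uniform load of non-sticking gas.

We define the pressure $p$ as $k_BT_c$ times the number density. A patch subtending a solid angle $d\Omega$ contributes at most $R_i\,d\Omega/(\pi\bar v)$ to that density. Everywhere in the chamber, therefore,

$$p\le\frac{4k_BT_c}{\bar v}\max_iR_i=\frac{Nk_BT_c}{S}\,\frac{\max_iR_i}{U}.\tag{4}$$

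## III. Procedure

The procedure has three parts: (A) preparation, (B) loading, and (C) bake and cooling. As in Ref. [2], timing starts when the pumps are turned on.

### A. Preparation

1. Vacuum-fire the steel once, before assembly, to lower its hydrogen content.
2. Attach the heaters permanently, as in Ref. [1], together with the cooling lines. Every vented surface on the chamber side of the pumps needs temperature control.
3. Clean the device and mount it with vented screws.

### B. Loading

1. Isolate the science chamber, ion pump, and NEGs.
2. Vent with argon and exchange the device, following Ref. [2]. The water bound takes no credit for a glovebox.
3. Clamp the carrier in its dock and seal the chamber.

### C. Bake and Cooling (5 hours)

- **Heat (1 hour).** Start the pumps, check for leaks, and bring all surfaces to 106–110 °C.
- **Soak (3 hours).** Hold each surface at a constant temperature. Exposed adhesive requires the additional time given in Section IV D.
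- **Ramp (1 hour).** Cool to 22 °C so that every absolute temperature falls at a fractional rate of at least $0.25$ h⁻¹. Open the ion pump and NEGs during the ramp and leave the TMP pumping.

The fastest cooling required is 1.7 K/minute, or about 70 W for 5 kg of steel. The coolant is not needed afterward.

## IV. Results

Define $B=1+\sigma U$ and $\nu_*=\nu/B$, and let $t=0$ be the start of the soak.

**Theorem 1.** *Let each patch have a constant temperature for $0\le t\le t_b$, and let $-\dot T_i/T_i\ge\rho(t)\ge0$ for $t>t_b$. Define*

$$\lambda(t)=\begin{cases}\dfrac1{et},&t\le t_b,\\[2mm]\dfrac1{et_b}\exp\left[-\displaystyle\int_{t_b}^t\rho\ln\frac{e\nu_*}{\rho}\,dt'\right],&t>t_b,\end{cases}\tag{5}$$

*with the integrand equal to zero where $\rho=0$. If $\phi_i\le d\lambda$ on every patch, then $p(t)\le Nk_BT_c\lambda(t)/S$ for all $t>0$. In particular, after cooling at a constant rate $\rho$ for a time $t_c$,*

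$$\boxed{\,p\le\frac{Nk_BT_c}{eSt_b}\,F,\qquad F=\left(\frac{\rho}{e\nu_*}\right)^{\rho t_c}.}\tag{6}$$

Setting $\rho=0$ afterward shows that the bound persists once cooling stops. The integrand in Eq. (5) is concave in $\rho$, so a constant rate gives the smallest bound for a given duration and temperature ratio.

For Table I, $Nk_BT_c=0.107$ Torr L, $U=5.15\times10^{17}$ cm⁻², and $\nu_*=1.94\times10^{10}$ s⁻¹. The 3-hour soak ends below $3.65\times10^{-8}$ Torr. The ramp has $\rho=6.94\times10^{-5}$ s⁻¹, so $\ln(e\nu_*/\rho)=34.26$ and $F=e^{-34.26/4}=1.91\times10^{-4}$. Five hours after the pumps start,

$$p_{\rm water}\le7.0\times10^{-12}\ \text{Torr},\qquad p_{\rm total}\le9.0\times10^{-12}\ \text{Torr}.\tag{7}$$

**Table II.** Sufficient schedules when one condition is changed. Totals include one hour each for heating and cooling. The last row uses Eq. (12), and the others use Eq. (6).

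| Change | Soak (h) | Total (h) | Water bound ($10^{-12}$ Torr) |
|---|---|---|---|
| None | 3 | **5** | 7.0 |
| $S=200$ L/s | 1.5 | 3.5 | 5.9 |
| $S=50$ L/s | 7 | 9 | 7.1 |
| $S=25$ L/s | 15 | 17 | 7.9 |
| $N=10^{19}$ | 10 | 12 | 7.8 |
| $\nu=10^{12}$ s⁻¹ | 5 | 7 | 7.5 |
| Thermal lag: rate $\rho$ assured for only 55 minutes | 6 | 8 | 7.1 |
| Any fraction of dissociative sites | 12 | 14 | 7.6 |

### A. Reduction to a single site

The sites are coupled through the gas. We decouple them by exposing each class to a prescribed flux $\lambda(t)(Pu)_i$. Let $b_x=\sigma_x(Pu)_i$. Since $Pu=u-n\mathbf 1$, we have $1\le1+b_x\le B$.

**Lemma.** *Let $\lambda(t)>0$ and $\phi_i\le d\lambda$. Suppose each class has a continuous, piecewise differentiable function $\Theta_x(t)\in[0,1]$ with $\Theta_x(0)=1$ and*

$$-\dot\Theta_x\le g_x\le\lambda,\qquad g_x\equiv k_x\Theta_x^s-b_x\lambda(1-\Theta_x)^s.\tag{8}$$

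*Then $p\le Nk_BT_c\lambda/S$.*

*Proof.* Treating $\alpha$ as a diagonal matrix, Eq. (2) has the solution

$$R(\theta)=\sum_{l\ge0}[(I-\alpha)P]^l(Q+\phi).$$

The series converges because $0\le(I-\alpha)P\le P$ entrywise. Raising any coverage lowers $\alpha$ and raises $Q$, so $R$ and $J$ are nondecreasing in every coverage. They are also Lipschitz in $\theta$.

Insert the coverages $\Theta$ and the trial flux $\lambda u$ into the right side of Eq. (2). The result is

$$\lambda(Pu)_i+\sum_{x\in i}m_xg_x+\phi_i\le\lambda\,[(Pu)_i+n]=\lambda u_i.$$

Iterating this monotone map gives $R(\Theta)\le\lambda u$, and hence $J(\Theta)\le\lambda Pu$. Write Eq. (1) as $\dot\theta=f(t,\theta)$. We have shown that $f_x(t,\Theta)\le-g_x\le\dot\Theta_x$.

The Kamke–Müller comparison theorem [10] applies when $f$ is Lipschitz in $\theta$ and each $f_x$ is nondecreasing in all coordinates other than $\theta_x$. It states that $\dot\Theta\ge f(t,\Theta)$ and $\Theta(0)\ge\theta(0)$ imply $\Theta(t)\ge\theta(t)$. Therefore $R(\theta)\le R(\Theta)\le\lambda u$, and Eq. (4) completes the proof. ∎

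The proof also holds if additional pumping lowers the entries of $P$ at any time.

### B. Soak and ramp

To prove Theorem 1, fix a class with $s=1$ and drop its index. We take $\dot\Theta=-g$, which keeps $\Theta$ in $[0,1]$, and show that $g\le\lambda$.

*Soak.* Here $k$ and $b$ are constant. Let $\lambda=c/t$ with $c\ge1/e$, and put $a=bc$. The equation $\dot\Theta=-k\Theta+(a/t)(1-\Theta)$ has integrating factor $t^ae^{kt}$. For $a>0$, its solution with $\Theta(0)=1$ is

$$\Theta(t)=\int_0^1a\,v^{a-1}e^{-kt(1-v)}\,dv.$$

Writing $z=kt(1-v)$ and using $ze^{-z}\le1/e$ gives

$$tg=-t\dot\Theta=\int_0^1a\,v^{a-1}\,ze^{-z}\,dv\le\frac1e\le c.\tag{9}$$

For $a=0$, we have $\Theta=e^{-kt}$ and the same inequality. Edwards's constant $1/e$ thus survives readsorption.

*Ramp.* Define

$$\gamma=-\dot\lambda/\lambda,\qquad\kappa=-\dot k/k,\qquad y=1-\Theta,\qquad\Delta=g-\lambda.$$

Differentiate $g$ and substitute $\dot y=g$ and $k\Theta=g+b\lambda y$. This gives

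$$\dot\Delta=-(\kappa+k+b\lambda)\Delta+\lambda\left[(\gamma-\kappa)(1+by)-k-b\lambda-\dot b\,y\right],\tag{10}$$

where $\dot b\ge0$ during cooling. The Arrhenius law gives

$$\kappa=\frac{E}{k_BT}\left(-\frac{\dot T}{T}\right)\ge\rho\ln\frac{\nu_x}{k}\ge\rho\ln\frac\nu k.\tag{11}$$

For any $\gamma\le\rho\ln(e\nu_*/\rho)$, the inequality $\ln(ez)\le z$ now yields

$$\gamma-\kappa\le\rho\ln\frac{ek}{B\rho}\le\frac kB.$$

The conclusion $\gamma-\kappa\le k/B$ also holds when $\rho=0$, because then $\gamma\le0\le\kappa$.

Since $1\le1+by\le B$, the bracket in Eq. (10) is nonpositive. Equation (9) gives $\Delta(t_b)\le0$, so $\Delta\le0$ at all later times. The Lemma with $c=1/e$ proves Theorem 1. ∎

Physically, the condition $\gamma\le\kappa+k/B$ says that each site either empties quickly enough or freezes quickly enough to follow the falling bound.

### C. Dissociative adsorption

Water may dissociate on an oxide and leave by recombination. Allowing such sites lengthens the schedule but keeps it under a day.

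**Theorem 2.** *Allow any mixture of classes with $s=1$ and $s=2$. Soak and cool as in Theorem 1 with constant $\rho$, where $2\rho t_b\ge e$ and $X_0\equiv\ln[e^2\nu_*/(2t_b\rho^2)]\ge0$. Let $\lambda=1/(2t)$ during the soak and $\lambda=(2t_b)^{-1}\exp[-X_0(1-e^{-\rho(t-t_b)})]$ during the ramp. If $\phi_i\le d\lambda$, the ramp ends with*

$$p\le\frac{Nk_BT_c}{2St_b}\exp\left[-X_0\left(1-e^{-\rho t_c}\right)\right].\tag{12}$$

*Proof.* During the ramp, this $\lambda$ satisfies $\gamma=\rho\ln(e^2\nu_*\lambda/\rho^2)$ and $e\lambda\le\rho$. Thus $\gamma\le\rho\ln(e\nu_*/\rho)$, and Section IV B with $c=1/2$ covers the classes with $s=1$.

For $s=2$, set $\Theta=1$ until $t_0=\min\{t_b,1/(2k)\}$. Equation (8) holds on this interval because $g=k\le\lambda$. Afterward, take $\dot\Theta=-g$. With $Y=1+by^2\le B$, differentiation gives

$$\dot\Delta=-(\kappa+2k\Theta+2b\lambda y)\Delta+\lambda\left[(\gamma-\kappa)Y-2k\Theta-2b\lambda y-\dot b\,y^2\right].$$

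Wherever $\Delta\ge0$, we have $k\Theta^2\ge\lambda Y$. This implies both $k\Theta/Y\ge\lambda$ and $k\Theta/Y\ge\sqrt{k\lambda/B}$.

During the soak, $\gamma-\kappa=2\lambda$. During the ramp, Eq. (11) gives

$$\gamma-\kappa\le2\rho\ln\frac{e\sqrt{k\lambda/B}}{\rho}\le2\sqrt{k\lambda/B}.$$

In both stages, $\dot\Delta\le0$ wherever $\Delta\ge0$. Hence $\Delta$ never becomes positive, and the Lemma applies. ∎

For a 12-hour soak, $X_0=33.47$. The two factors in Eq. (12) are then $1.24\times10^{-8}$ Torr and $6.1\times10^{-4}$.

### D. Adhesives

We now verify $\phi_i\le d\lambda$ for a film of thickness $\ell$, using the usual diffusion model of a bake [11]. One face is sealed and the other is a perfect sink. The initial concentration is at most $C/\ell$, and the diffusivity $D$ decreases on cooling. By the maximum principle, the flux is at most that of a uniformly loaded film,

$$\phi\le C\sum_{j\ \rm odd}\frac{8}{\pi^2j^2}\;j^2\omega(t)\,e^{-j^2\int\omega\,dt},\qquad\omega=\frac{\pi^2D}{4\ell^2}.$$

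The weights $8/(\pi^2j^2)$ sum to one.

Let $\omega_h$ be the value of $\omega$ at the soak temperature. If $C>d$, hold that temperature for an additional time

$$\tau=\omega_h^{-1}\ln(C/d)\tag{13}$$

before $t=0$. We may then replace $C$ by $d$ and start the integral at $t=0$. During the soak, $ze^{-z}\le1/e$ gives $\phi\le d/(et)$. If $\omega_ht_b\ge13$, then at all later times

$$\phi\le\frac{13e^{-13}d}{t_b}<\frac{10^{-4}\,d}{et_b}.$$

This is below $d\lambda$ for every row of Table II.

As an example, take $D=10^{-7}$ cm²/s at the soak temperature and $4\times10^{20}$ molecules/cm³, about 1% by mass. A 30 µm film adds 5 minutes to the reference schedule, and a 100 µm film adds about one hour. Millimeter-thick adhesive does not meet the condition.

### E. Limits on any schedule

We finally ask whether a different temperature program could do much better. Consider a well-mixed chamber, which is a single patch with $P=1-1/G$ and $G=U/n$. Take $d=0$ and $s=1$. Equation (4) is an equality at $T_c$, and Eq. (2) gives

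$$R=\frac{GQ}{1+(G-1)\alpha},\qquad J=\frac{(G-1)Q}{1+(G-1)\alpha}.\tag{14}$$

Assume $G\ge2$ and $\sigma n\ge1$. Table I has $G=147$ and $\sigma n=3.5$. Let $r=T_h/T_c$.

**Theorem 3.** *Fix a duration $t_*>1/\nu$ and an integer $M\ge1$. There is an admissible surface on which every schedule with $T(t)\le T_h$ and $T(t_*)=T_c$ leaves*

$$p(t_*)\ge\frac{Nk_BT_c}{eSt_*}\;\frac{(\nu t_*)^{-M(r^{1/M}-1)}}{2(M+1)(4M+4)^M}.\tag{15}$$

*If the schedule uses only the two temperatures $T_h$ and $T_c$, the surface with $M=1$ leaves*

$$p(t_*)\ge\frac{Nk_BT_c}{32\,eSt_*}\,(\nu t_*)^{-(1-1/r)}.\tag{16}$$

*Proof.* We build a ladder of sites in which each class refills the next weaker one. Let $L=\ln(\nu t_*)$ and $T^{(j)}=T_hr^{-j/M}$ for $j=0,\dots,M$. Class $j$ starts full and has density $n/(M+1)$, prefactor $\nu$, energy $Lk_BT^{(j)}$, and cross-section $\sigma_0=1/[(G-1)n]$. Then $(G-1)\alpha\le1$, so Eq. (14) gives $R\ge GQ/2$ and $\sigma_0J\ge Q/(2n)$.

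When $T\le T^{(j)}$, we have $k_j\le1/t_*$. When $T>T^{(j)}$ and $j\ge1$,

$$\frac{k_{j-1}}{k_j}=e^{-L(T^{(j-1)}-T^{(j)})/T}\ge\chi\equiv e^{-L(r^{1/M}-1)}.$$

Put $\delta=\chi/(4M+4)$ and $\psi_j=\delta^je^{-t/t_*}$. We show by induction that $\theta_j\ge\psi_j$. For $j=0$, this follows from $\dot\theta_0\ge-\theta_0/t_*$.

For $j\ge1$, consider any time at which $\theta_j<\psi_j$, so that $1-\theta_j\ge1/2$. If $T\le T^{(j)}$, then $\dot\theta_j\ge-\psi_j/t_*=\dot\psi_j$. If $T>T^{(j)}$, then

$$\dot\theta_j\ge\frac{k_{j-1}\psi_{j-1}}{4(M+1)}-k_j\psi_j\ge0\ge\dot\psi_j.$$

The difference $\theta_j-\psi_j$ starts nonnegative and cannot decrease while negative, so it stays nonnegative.

At the final time, $k_M=1/t_*$, and hence $Q\ge n\delta^M/[e(M+1)t_*]$. Combining this with $R\ge GQ/2$ gives Eq. (15).

For a two-temperature schedule with $M=1$, the case $T>T^{(1)}$ means $T=T_h$. The same proof then works with $\chi=e^{-L(1-1/r)}$ and gives Eq. (16). ∎

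As $M$ grows, $M(r^{1/M}-1)$ tends to $\ln r$. Conversely, Eq. (6) with $t_b=t_c=t_*/2$ and $\rho t_c=\ln r$ is a constant times $t_*^{-1-\ln r}$. Together, these give

$$\inf_{\rm schedules}\ \sup_{\rm surfaces}\ p(t_*)=t_*^{-1-\ln r+o(1)}\qquad(t_*\to\infty).\tag{17}$$

For Table I, the optimal exponent is 1.261, while a quench can guarantee at most 1.230. Neglecting readsorption and maximizing $k(T_c)e^{-k(T_h)t_*}$ over the energy would suggest $r=1.298$, which no schedule can guarantee. This optimality concerns the exponent. It does not show that 5 hours is the shortest possible time.

## V. Outlook

Rapid prototyping with ultracold atoms needs a bake that works for surfaces that have not been characterized. Within the model of Section II, a 3-hour soak between two 1-hour ramps reaches $<1\times10^{-11}$ Torr for every distribution of binding energies. With any one of the changes in Table II, the time remains below 23.5 hours.

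The result depends on Table I, which an experiment would have to meet. In particular, we assume the background of other gases and do not derive it. Trapped argon, hydrocarbons, elastomers, unheated surfaces, thermostat ripple, activated adsorption, and surface diffusion all lie outside the water bound.

Such effects may matter. The water signal in Ref. [2] fell by two orders of magnitude on cooling, whereas our bound falls by nearly four. That run was cooled naturally and its effective speed was not reported, so it does not test Eq. (6). A direct test would record the temperature of the slowest surface, evaluate Eq. (5), and compare the result with the water pressure in the loadlock.

## Data Availability Statement

No experiments or simulations were performed. All numerical results are evaluations of the formulas above.

## References

1. C. Yin, H. Ando, M. Stone, D. Shadmany, A. Soper, M. Jaffe, A. Kumar, and J. Simon, "A cavity load lock apparatus for next-generation quantum optics experiments," arXiv:2301.12323 (2023).
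2. G. Kestler, K. Ton, and J. T. Barreiro, "Apparatus for optical-atomic system integration & calibration: 1 atm to 1×10⁻¹¹ Torr in 24h," arXiv:2407.13129 (2024).
3. H. Ishimaru *et al.*, "Fast pump-down aluminum ultrahigh vacuum system," J. Vac. Sci. Technol. A **10**, 547 (1992).
4. M. B. Squires *et al.*, "Ex vacuo atom chip Bose-Einstein condensate," arXiv:1608.04787 (2016).
5. K. Kanazawa, "Analysis of pumping down process," J. Vac. Sci. Technol. A **7**, 3361 (1989).
6. P. A. Redhead, "Modeling the pump-down of a reversibly adsorbed phase. I," J. Vac. Sci. Technol. A **13**, 467 (1995).
7. R. Weiss, "Outgassing documents from 1988–1992," LIGO-T920009; A. Lazzarini and J. Feicht, LIGO-T2400167 (2024).
8. D. Edwards, Jr., "An upper bound to the outgassing rate of metal surfaces," J. Vac. Sci. Technol. **14**, 1030 (1977); "Upper bound to the pressure in an elementary vacuum system," *ibid.* **14**, 606 (1977).
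9. J. A. Fedchak *et al.*, "Outgassing rate comparison of seven geometrically similar vacuum chambers of different materials and heat treatments," arXiv:2009.10560 (2020).
10. W. Walter, *Differential and Integral Inequalities* (Springer, 1970).
11. R. Calder and G. Lewin, "Reduction of stainless-steel outgassing in ultra-high vacuum," Br. J. Appl. Phys. **18**, 1459 (1967).
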